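\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\allowdisplaybreaks

\def\cB{\mathcal{B}}
\def\e{\epsilon}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\operatorname{\bf E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Constructing Hamilton cycles and perfect matchings:\\ the trade-off between time and budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $[n]$ is built in rounds. In each round $K$ random edges are offered and at most one of them may be kept. Anastos showed that w.h.p.\ one can build a Hamiltonian graph with $(1+o(1))n$ edges in $(1+o(1))(1+(\log n)/2K)n$ rounds. We determine the order of both error terms and the way they depend on each other. For $K,\lambda\leq n^{1/20}$ with $\lambda\to\infty$, the number of rounds needed to build a Hamiltonian graph with at most $n+n/\lambda$ edges is
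\[
\frac{n}{2K}\Big(\log n+K+\max\big\{K+\Theta(\sqrt K+\lambda),\ \log\log n+\Theta(\sqrt K+\log\lambda)\big\}\Big).
\]
For $K=1$ it follows that $n+o(n)$ edges suffice already at the Koml\'os--Szemer\'edi threshold, and that the optimal number of edges for $(0.5+\e)n\log n$ rounds is $n+\Theta(n/\log n)$. For $K\geq\log\log n$ we find that the Hamiltonicity threshold of the Achlioptas process is $n+(n\log n)/2K+\Theta(n/\sqrt K)$.

We also determine the corresponding trade-off for perfect matchings.
\end{abstract}

\section{Introduction}

Reveal the edges of the complete graph on $[n]$ in a uniformly random order, and let $G_t$ be the graph formed by the first $t$ of them. After the work of P\'osa \cite{posa}, Koml\'os and Szemer\'edi \cite{KS} showed that for $t=\frac n2(\log n+\log\log n+\omega)$ the graph $G_t$ is Hamiltonian w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} if and only if $\omega\to\infty$. Bollob\'as \cite{bollobas} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that w.h.p.\ the first Hamilton cycle appears at the moment $\tau_2$ when the minimum degree reaches $2$. This cycle uses only $n$ of the revealed edges. Suppose that we must decide on the spot which edges to keep. How many more than $n$ do we need, and how does this surplus depend on how long we may wait?

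Frieze, Krivelevich and Michaeli \cite{FKM} introduced this on-line problem and called the number of edges that may be kept the \emph{budget}. They proved that a budget of $O(n)$ suffices at time $\tau_2$. Anastos \cite{anastos} observed that $n+o(n)$ does not suffice at time $\tau_2$, and proved that it does at time $(1+O(1/\log\log n))\tau_2$. Other spanning properties have been studied in this model by Lichev \cite{lichev}, by Katsamaktsis and Letzter \cite{KL}, and by Espuny D\'iaz, Garbe, Naia and Smith \cite{EGNS}.

A related model is the Achlioptas process, in which $K$ random edges are offered in each round and exactly one of them is kept. Let $\tau_H(K)$ be the number of rounds needed to build a Hamiltonian graph w.h.p.\ in this process. Krivelevich, Lubetzky and Sudakov \cite{KLS} proved that $\tau_H(K)\geq(1-o(1))(1+(\log n)/2K)n$, and that this is tight when $K=o(\log n)$ or $K/\log n\to\infty$. Anastos \cite{anastos} proved that it is also tight when $K=\Theta(\log n)$.

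We work with the common generalization of the two models given in \cite{anastos}. Let $B_0$ be the empty graph on $[n]$. In round $t$ a uniformly random set of $K=K(n)$ \emph{available} edges is presented. An on-line algorithm selects at most one of them and adds it to $B_{t-1}$ to form $B_t$. Here ``available'' may mean either ``not yet selected'' or ``not yet presented''; our results hold for both versions. We write $(t,b)\in\cB_{HAM}$ if some algorithm that selects at most $b$ edges makes $B_t$ Hamiltonian w.h.p. We define $\cB_{PM}$ in the same way for matchings of size $\lfloor n/2\rfloor$. The main theorem of \cite{anastos} states that for $K=O(\log n)$,
\begin{equation}\label{eq:old}
\bigg(\Big(1+\frac{250}{\log\log n}\Big)\Big(1+\frac{\log n}{2K}\Big)n,\ \Big(1+\frac{11}{\log\log n}\Big)n\bigg)\in\cB_{HAM}.
\end{equation}
As far as we know, this is the best previous bound for a budget of $n+o(n)$. We improve both coordinates and prove a matching lower bound. Given $K$ and $\lambda=\lambda(n)$, for $a>0$ let
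\begin{align*}
t_{HAM}(a)&=\frac{n}{2K}\Big(\log n+K+\max\big\{K+a(\sqrt K+\lambda),\ \log\log n+a(\sqrt K+\log\lambda)\big\}\Big),\\
t_{PM}(a)&=\frac{n}{2K}\Big(\log n+K+a(\sqrt K+\lambda)\Big).
\end{align*}

\begin{theorem}\label{thm:ham}
There are absolute constants $C>c>0$ such that the following holds whenever $K,\lambda\leq n^{1/20}$ and $\lambda\to\infty$.
\begin{itemize}
\item[(a)] $(t_{HAM}(C),\,n+n/\lambda)\in\cB_{HAM}$.
\item[(b)] For every algorithm that selects at most $n+n/\lambda$ edges, w.h.p.\ the graph built in the first $t_{HAM}(c)$ rounds is not Hamiltonian.
\end{itemize}
\end{theorem}

For matchings, the first-order terms of the time and the budget were found in \cite{anastos}; see also \cite{FKM} for $K=1$. Here the trade-off has a simpler form.

\begin{theorem}\label{thm:pm}
There are absolute constants $C>c>0$ such that the following holds whenever $K,\lambda\leq n^{1/20}$ and $\lambda\to\infty$.
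\begin{itemize}
\item[(a)] $(t_{PM}(C),\,n/2+n/\lambda)\in\cB_{PM}$.
\item[(b)] For every algorithm that selects at most $n/2+n/\lambda$ edges, w.h.p.\ the graph built in the first $t_{PM}(c)$ rounds has no matching of size $\lfloor n/2\rfloor$.
\end{itemize}
\end{theorem}

For the two models that we started with, we obtain the following.

\begin{corollary}\label{cor}
(a) Let $K=1$ and $t=\frac n2(\log n+\log\log n+\omega)$, where $\omega\to\infty$ and $\omega\leq n^{1/21}$. The budget needed to build a Hamiltonian graph w.h.p.\ in $t$ rounds is
\[
n+\Theta\Big(\frac{n}{\log\log n+\omega}\Big)+ne^{-\Theta(\omega)}.
\]
In particular it is $n+o(n)$, however slowly $\omega$ grows. For $t=(0.5+\e)n\log n$ with $\e>0$ fixed, it is $n+\Theta(n/(\e\log n))$.

(b) If $K\to\infty$ and $K\leq n^{1/20}$, then
\[
\tau_H(K)=\frac{n}{2K}\big(\log n+K+\max\{K,\log\log n\}\big)+\Theta\Big(\frac{n}{\sqrt K}\Big).
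\]
\end{corollary}

\begin{remark}
With the budget of \eqref{eq:old}, Theorem \ref{thm:ham} needs only $n+(n\log n)/2K+O(n/\sqrt K+(n\log\log n)/K)$ rounds. With the number of rounds of \eqref{eq:old}, it needs only $n+O(n\log\log n/\log n)$ edges.
\end{remark}

The overall plan of our algorithm is that of \cite{anastos}: build a small absorber, cover the other vertices greedily by paths, and reroute the paths until they all end in the absorber. Giving priority to isolated vertices is an idea that Katsamaktsis and Letzter \cite{KL} used for minimum degree. What is new is the way the rerouting is organized. It costs only $O(1)$ edges per path on average, and it lets the last vertices use almost any edge that reaches them. The lower bounds refine the degree counting argument of \cite{KLS} and an obstruction from the concluding remarks of \cite{anastos}.

Section \ref{sec:abs} describes the absorber, Section \ref{sec:alg} proves the upper bounds, and Section \ref{sec:low} proves the lower bounds and Corollary \ref{cor}. We close this section with the probabilistic tools. Throughout, $n$ is large, implicit constants are absolute, and we omit rounding.

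Let $p=2K/n$. We say that a round lasts $p$ units of \emph{time}, so a vertex meets about one presented edge per unit of time. We only consider times that are $O(n^{1/20})$, so only $O(n^{1.05})$ edges are ever presented. Let $D\subseteq D'$ be sets of available edges determined by the past. In the next round,
\begin{align}
\Pr(\text{an edge of $D$ is presented})&\geq 1-e^{-p|D|/n},\label{eq:hit}\\
\Pr(\text{an edge of $D$ and no other edge of $D'$ is presented})&\geq\frac{p|D|}{n}\Big(1-\frac{3K|D'|}{n^2}\Big).\label{eq:only}
\end{align}
For \eqref{eq:only}, sum over the edge of $D$ and take a union bound over the other $K-1$ presented edges.

By Chernoff's bound, w.h.p.\ no vertex ever meets more than $n^{0.1}$ presented edges. The estimates for the phases in Section \ref{sec:alg} refer to the process stopped when this first fails. We may thus assume there that every vertex lies in at most $n^{0.1}$ unavailable edges. This stopping belongs to the analysis and is not part of the algorithm.

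\begin{lemma}\label{lem:clock}
Let $\Lambda$ be a finite set of labels with rates $a_\ell>0$, $\ell\in\Lambda$. Suppose that in each round of some task the past determines a label $\ell\in\Lambda$ and a weight $\theta\in[0,p]$. Suppose also that, with conditional probability at least $1-e^{-a_\ell\theta}$, the label is \emph{retired} in that round, after which it is never used again. Then the total weight of the rounds of the task is stochastically dominated by $\sum_{\ell\in\Lambda}(E_\ell+p)$, where the $E_\ell$ are independent exponential variables with rates $a_\ell$.
\end{lemma}

\begin{proof}
Let $\Psi(\Lambda,u)=\Pr(\sum_{\ell\in\Lambda}(E_\ell+p)>u)$, which is increasing in $\Lambda$. We show by induction on $r$ that the weight of the first $r$ rounds exceeds $u$ with probability at most $\Psi(\Lambda,u)$. This is clear if there are no rounds. If the first round has label $\ell$ and weight $\theta$, then the induction hypothesis bounds the probability by
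\[
e^{-a_\ell\theta}\,\Psi(\Lambda,u-\theta)+(1-e^{-a_\ell\theta})\,\Psi(\Lambda\setminus\{\ell\},u-\theta).
\]
This is at most $\Psi(\Lambda,u)$. Indeed, on the event $E_\ell>\theta$ the variable $E_\ell-\theta$ is again exponential with rate $a_\ell$, and on the complementary event $E_\ell+p\geq\theta$.
\end{proof}

\begin{lemma}\label{lem:steps}
Suppose that a task consists of steps with distinct indices from a fixed set $\Lambda$. Suppose that, while step $\ell$ is pending, there are at least $f_\ell\geq n^{3/2}$ available edges such that the step is completed as soon as one of them is presented. Then with probability at least $1-n^{-1/2}$ the task takes time at most
\[
p|\Lambda|+2\sum_{\ell\in\Lambda}\frac{n}{f_\ell}+1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hit}, Lemma \ref{lem:clock} applies with $\theta=p$ and $a_\ell=f_\ell/n$. The sum $\sum E_\ell$ has mean $\nu=\sum n/f_\ell$ and variance at most $n^{-1/2}\nu$. By Chebyshev's inequality it exceeds $2\nu+1$ with probability at most $n^{-1/2}$.
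\end{proof}

\section{The absorber}\label{sec:abs}

The absorber in \cite{anastos} is the strong $4$-core of a random graph \cite{note}, and paths are attached only to its neighborhood. We cannot afford to ignore the edges that enter the core itself. We therefore use a variant in which every vertex can receive a path. The proofs in this section use the standard method of expanders, rotations and sprinkling; see \cite{posa,KLS,krivelevich}.

Let $m\to\infty$, and let $A_0$ be the union of $m$ disjoint pairs $\{x_i,w_i\}$. Let $A$ be the union of at least $0.8m$ of these pairs. Write $A=X\cup W$, where $X$ consists of the vertices $x_i$ and $W$ of the vertices $w_i$. For a graph $H$, let $N_H(S)$ be the set of vertices outside $S$ with a neighbor in $S$. A graph $H$ on $A$ is an \emph{absorber} if
\begin{itemize}
\item[(A1)] its maximum degree is at most $10^4$;
\item[(A2)] any two disjoint subsets of $A$ of size at least $m/10$ are joined by an edge;
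\item[(A3)] $|N_H(S)\cap X|\geq3|S|$ for every $S\subseteq A$ with $|S|\leq m/10$.
\end{itemize}
A set $Y\subseteq A$ is \emph{scattered} if no vertex has two $H$-neighbors in $Y\cap X$.

\begin{lemma}\label{lem:exists}
Let $Q_0$ consist of all but $o(m^2)$ of the $2$-subsets of $A_0$, and let $H_0$ be a uniformly random set of $500m$ elements of $Q_0$. Then w.h.p.\ $H_0$ contains an absorber.
\end{lemma}

\begin{proof}
The probability that some two disjoint sets of size at least $m/10$ are not joined in $H_0$ is at most $3^{2m}\exp(-(1/200-o(1))500m)=o(1)$. Assume that all such sets are joined. Then (A2) holds in every induced subgraph of $H_0$.

First delete every pair that contains a vertex of degree greater than $10^4$. At least $0.9m$ pairs survive. Then, as long as the remaining graph has a set $S$ that violates (A3), delete all pairs that meet $S$. Let $S^*$ be the union of the sets $S$ used so far.

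Suppose that $|S^*|$ reaches $m/10$. At the first such moment $|S^*|\leq m/5$. Among the vertices $x_i$ that survived the first deletion, at most $|S^*|$ have been deleted since, and at most $3|S^*|$ of the others have a neighbor in $S^*$. This leaves at least $m/10$ vertices outside $S^*$ with no neighbor in $S^*$, a contradiction. Hence the deletions stop with at least $0.8m$ pairs left, and these induce an absorber.
\end{proof}

\begin{lemma}\label{lem:absorb}
Fix an absorber $H$, a scattered set $Y$, and a set $M$ of disjoint $2$-subsets of $Y$. Let $Q$ consist of all but $o(m^2)$ of the $2$-subsets of $A$, and let $R$ be a uniformly random set of $2000m$ elements of $Q$. With probability $1-e^{-\Omega(m)}$, the graph $H\cup R\cup M$ has a cycle that contains $M$ and has vertex set $A'=(A\setminus Y)\cup V(M)$.
\end{lemma}

\begin{proof}
Let $X^*=X\setminus Y$. As $Y$ is scattered, (A3) gives
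\begin{equation}\label{eq:expand}
|N_H(S)\cap X^*|\geq2|S|\qquad\text{whenever }|S|\leq m/10.
\end{equation}
So every component of $H[A']$ has more than $m/10$ vertices, and $H[A']$ is connected by (A2).

Expose $R$ one edge at a time. Let $G$ be the graph induced on $A'$ by $H$, $M$ and the exposed edges, and suppose that $G$ does not yet have the required cycle. An \emph{$M$-path} is a path of $G$ that contains every edge of $M$ that it meets. Let $P=v_0\dots v_l$ be a longest $M$-path. If $v_l$ is adjacent to $v_i\in X^*$ with $i\leq l-2$, then $v_0\dots v_iv_l\dots v_{i+1}$ is also a longest $M$-path, because $M$ does not meet $X^*$. Let $S$ be the set of last vertices of the paths obtained from $P$ by sequences of such rotations, including $P$ itself.

Let $x\in N_H(S)\cap X^*$, say $x$ is adjacent to the last vertex of the rotated path $P'$. By maximality $x$ lies on $P$. We claim that one of its neighbors on $P$ is in $S$. If an edge of $P$ at $x$ was deleted on the way to $P'$, then one end of that edge became a last vertex, and this end is not $x$. Otherwise $x$ has the same neighbors on $P'$ as on $P$, and its successor on $P'$ is last after at most one more rotation. This proves the claim. As $v_l$ has at most one neighbor on $P$, we get $|N_H(S)\cap X^*|<2|S|$. Thus $|S|>m/10$ by \eqref{eq:expand}.

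Repeat the argument with each vertex of $S$ as the first vertex. We find at least $m^2/200$ pairs, each of which is the pair of ends of a longest $M$-path. Adding such a pair to $G$ creates a cycle that contains every edge of $M$ that it meets. If this cycle does not span $A'$, then some vertex $y$ on it has a neighbor $z$ off it. Delete an edge of the cycle at $y$ that is not in $M$, append $z$, and then append the $M$-partner of $z$ if it has one. This gives a longer $M$-path. In particular none of these pairs is already an edge of $G$.

So the next exposed edge creates the required cycle or a longer $M$-path with conditional probability at least $1/400-o(1)\geq1/500$. At most $2m$ such successes are needed in $2000m$ trials, and Chernoff's bound completes the proof.
\end{proof}

\section{Constructing a Hamilton cycle on-line}\label{sec:alg}

Assume that $K\leq n^{1/20}$, $\lambda\to\infty$ and $\sqrt K\leq\lambda=O(n^{1/20})$. We give an algorithm that selects $n+O(n/\lambda)$ edges and w.h.p.\ builds a Hamiltonian graph by time
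\begin{equation}\label{eq:s}
s=\log n+K+\max\big\{K+C_2\lambda,\ \log\log n+C_2(\sqrt K+\log\lambda)\big\}.
\end{equation}
Theorem \ref{thm:ham}(a) then follows on replacing $\lambda$ by a large constant multiple of $\sqrt K+\lambda$. Set
\[
m=n/\lambda,\qquad L=100\lambda,\qquad k=10\lambda,\qquad\rho=\lambda^{-7},
\]
\[
s_1=K+C_1(\sqrt K+\log\lambda),\qquad s_4=s_1+K+C_1\lambda.
\]
Here $C_1$ is a large constant, and $C_2$ is large compared with $C_1$.

The algorithm has five phases. Phase 1 covers almost all vertices by paths with $2$ or $5$ vertices. Phase 2 builds the absorber. Phase 3 joins the short paths into $O(n/\lambda)$ longer ones. Phase 4 moves all but $\rho n$ of their ends into the absorber, and Phase 5 deals with the rest. A vertex that is still isolated needs two edges, so it cannot afford to wait for Phase 5. A background rule looks after these vertices during Phases 2--4.

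The instruction to \emph{select} an edge of some kind means that we wait for a round in which such edges are presented and take one of them uniformly at random. The algorithm halts if it returns FAILURE. In Phase 1, $n_i$ denotes the current number of components with $i$ vertices.

\begin{algorithm}[H]
\caption{Phase 1}
\begin{algorithmic}[1]
\State While $n_1>n/(20\sqrt K)$, select an edge between two isolated vertices.
\State While $2n_1+n_3>\rho n$, select an edge from an endpoint of a component with $1$ or $3$ vertices to a component with $2$ vertices.
\State If this is not done by time $s_1$, return FAILURE. Otherwise wait until time $s_1$.
\end{algorithmic}
\end{algorithm}

We apply Lemma \ref{lem:steps}. Here and below all the numbers $f_\ell$ are at least $n^2\lambda^{-9}\geq n^{3/2}$. Index the steps of line 1 by $j=n_1$. There are at most $n/2$ indices and we may take $f_j=j^2/3$. So w.h.p.\ line 1 takes time at most
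\[
K+6n\sum_{j>n/(20\sqrt K)}j^{-2}+1=K+O(\sqrt K).
\]
During line 2 every component is a path with $1$, $2$, $3$ or $5$ vertices, and at least $3n/4$ vertices lie in components with $2$ vertices. Index the steps by $j=2n_1+n_3$. This number drops by one in each step, and $\rho n<j\leq n/(10\sqrt K)$. We may take $f_j=jn/4$, so w.h.p.\ line 2 takes time $O(\sqrt K+\log\lambda)$. Thus w.h.p.\ Phase 1 does not fail.

Call the components with $2$ or $5$ vertices at the end of Phase 1 \emph{blocks}. Let $Z$ be the set of vertices outside the blocks, so $|Z|\leq3\rho n$. We make no use of the edges inside $Z$. Choose $m$ blocks with $2$ vertices to be the pairs $\{x_i,w_i\}$, and let $A_0$ be their union.

\medskip
\noindent\textbf{Background rule.} The following rule is in force from time $s_1$ to time $s_4$ and takes precedence over Phases 2--4. At first all vertices of $Z$ are \emph{unserved} and all blocks are \emph{unclaimed}. Whenever possible, select an edge from an unserved vertex of $Z$ to an unclaimed block outside $A_0$. That vertex becomes served and that block becomes claimed. Until time $s_4$, Phases 2--4 disregard these edges and treat claimed blocks like all others.
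\medskip

Let $Z'$ be the set of vertices that are unserved at time $s_4$, with $Z'=\emptyset$ if the process has stopped earlier. An unserved vertex can be served by at least $n-2m-6|Z|-n^{0.1}$ available edges. The rule applies to at most $3\rho n^2$ edges in all, and $K\leq\lambda^2$. So by \eqref{eq:only}, a given unserved vertex is served in the next round with probability at least $(1-4/\lambda)p$. As $(s_4-s_1)/\lambda=O(\sqrt K)$, we get
\begin{equation}\label{eq:Z}
\E|Z'|\leq n\exp\big(-(s_4-s_1)+O(\sqrt K)\big).
\end{equation}

The rule does not spoil Lemma \ref{lem:steps} for Phases 2--4. The edges wanted by those phases avoid $Z$, so \eqref{eq:hit} remains true for them conditional on the rule not applying in a round. The rounds in which it does apply take total time at most $p|Z|=o(1)$.

\begin{algorithm}[H]
\caption{Phase 2}
\begin{algorithmic}[1]
\State Select a set $H_0$ of $500m$ edges inside $A_0$.
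\State Fix an absorber $H\subseteq H_0$, with vertex set $A=X\cup W$. If there is none, return FAILURE.
\State Select a set $R$ of $2000m$ further edges inside $A$.
\end{algorithmic}
\end{algorithm}

By symmetry, $H_0$ is a uniformly random set of $500m$ of the edges inside $A_0$ that are available at time $s_1$. So w.h.p.\ $H$ exists, by Lemma \ref{lem:exists}. For each step we may take $f_\ell=m^2$. Hence w.h.p.\ Phase 2 takes time $O(K/\lambda+\lambda)=O(\lambda)$. Let $U=[n]\setminus A$ and $U_0=U\setminus Z$, and note that $U_0$ is a union of blocks.

\begin{algorithm}[H]
\caption{Phase 3}
\begin{algorithmic}[1]
\State Let $F$ be the graph formed by the blocks in $U_0$. Call a path \emph{short} if it has fewer than $L$ vertices.
\State While more than $n/L$ components of $F$ are short, select an edge joining endpoints of two of them, and add it to $F$. Call this edge a \emph{link}.
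\end{algorithmic}
\end{algorithm}

Index the steps by the number $j$ of short components. It decreases in every step, and $n/L<j\leq n/2$. We may take $f_j=j^2$, so w.h.p.\ Phase 3 takes time at most $K+O(\lambda)$. At its end $F$ consists of at most $2n/L$ paths, each with fewer than $2L$ vertices.

\medskip
\noindent\textbf{Searches.} From now on $F$ is a union of vertex-disjoint paths made of selected edges. It has no edge inside $A$, and each of its vertices in $A$ has degree $1$ in $F$. A vertex of $A$ that is not in $F$ is \emph{free}. A vertex of $A$ that loses its edge leaves $F$ and becomes free again. An endpoint of a path of $F$ that lies in $U$ is a \emph{loose end}, and a one-vertex path has two loose ends. A path with no loose end is \emph{tied}.

A \emph{search} from a loose end $v$ keeps a set of \emph{active} vertices, which is $\{v\}$ at first. It can \emph{reserve} tied paths and free vertices, and nothing is reserved by two searches at once. It selects edges $xy$ with $x$ active, of the following two kinds.
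\begin{itemize}
\item An \emph{extension}. Here $y$ lies on an unreserved tied path that has an edge $yy'$ with $y'\in U$. The search reserves this path, and one such vertex $y'$ becomes active.
\item An \emph{exit}. Here $y$ is an unreserved free vertex, or the middle vertex of an unreserved tied path with three vertices. The search reserves that vertex or that path.
\end{itemize}
Selecting these edges does not change $F$. Tracing an exit back through the extensions gives a sequence $v=u_0,y_1,u_1,\dots,y_r,u_r,y$. In it the edges $u_{i-1}y_i$ are extensions, the edges $y_iu_i$ lie on distinct reserved paths, and $u_ry$ is the exit. To \emph{reroute} along the exit, add the edges $u_{i-1}y_i$ and $u_ry$ to $F$ and delete the edges $y_iu_i$. If $y$ is the middle vertex of a path, also delete one of its two old edges.

\begin{lemma}\label{lem:reroute}
Take searches from distinct loose ends, and reroute each of them along one exit. Then $F$ keeps the form described above and covers the same vertices of $U$. These loose ends disappear and no new ones appear. The largest number of vertices on a path of $F$ at most triples. The paths and vertices reserved by other searches are not affected.
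\end{lemma}

\begin{proof}
Each deleted edge cuts a different tied path into two pieces. Each piece runs from the cut to a vertex of $A$, and may consist of that vertex alone. Regard the free vertex of an exit as a piece too. For an exit at a middle vertex $y$, drop the piece that does not contain $y$; it is a single vertex of $A$.

The first added edge of each search attaches a piece to its loose end. The other added edges join the remaining pieces in pairs, and each such pair forms a tied path. So every new path consists of two pieces, or of an old path with one or two pieces attached at its loose ends. Every added edge has an end in $U$. The assertions follow.
\end{proof}

There are at most $4n/L$ loose ends at the start of Phase 4, and we will see that there are at most $19\rho n$ at the start of Phase 5. Each of them will use or reserve at most one free vertex of $W$. As $4n/L+19\rho n\leq0.05m$,
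\begin{equation}\label{eq:W}
\text{at least $0.75m$ vertices of $W$ are free and unreserved at all times.}
\end{equation}

In Phase 4 we allow only exits to free vertices of $W$, and only extensions in which $yy'$ is a link. A search is \emph{finished} once it has an exit. Let $r_i=2^{-i}n/(100L)$. As the unfinished searches become fewer, we let each of them grow larger. This keeps the time at $O(\lambda)$ and the cost at $O(n/\lambda)$.

\begin{algorithm}[H]
\caption{Phase 4}
\begin{algorithmic}[1]
\State While there are more than $r_1$ loose ends, select an edge from a loose end to a free vertex of $W$, and add it to $F$.
\State Start a search from every remaining loose end.
\For{$i=1,2,\dots$, as long as $r_i>\rho n$,}
\State While more than $r_i/4$ unfinished searches have fewer than $i^2$ active vertices, select an extension for one of them.
\State While more than $r_i/2$ searches are unfinished, select an exit for one of them.
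\EndFor
\State Reroute the finished searches. Discard all searches and reservations.
\State If Phases 2--4 are not done by time $s_4$, return FAILURE. Otherwise wait until time $s_4$.
\end{algorithmic}
\end{algorithm}

Index the steps of line 1 by the number $j$ of loose ends, so that $n/(200L)<j\leq4n/L$. By \eqref{eq:W} we may take $f_j=jm/2$. So w.h.p.\ line 1 takes time $O(\lambda)$.

At most $r_i$ searches are unfinished when iteration $i$ begins. So the total number of extensions is at most $\sum_ii^2r_i\leq0.06n/L$. The paths that are reserved or not tied therefore contain at most $2L(0.06n/L+r_1)=0.13n$ vertices of $U_0$. On the other hand, at least $3n/4-2m-4n/L$ vertices of $U_0$ meet a link. Hence every active vertex always has at least $n/2$ available edges that would give an extension.

In iteration $i$, line 4 has at most $i^2r_i$ steps, for which we may take $f_\ell=r_in/8$. Line 5 has at most $r_i/2$ steps. During it at least $r_i/4$ unfinished searches have $i^2$ active vertices, so we may take $f_\ell=i^2r_im/8$. There are $O(\log\lambda)$ iterations. By Lemma \ref{lem:steps}, w.h.p.\ their total time is
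\[
\sum_{i\leq O(\log\lambda)}O\Big(pi^2r_i+i^2+\frac{\lambda}{i^2}\Big)=O\Big(\frac K\lambda+\log^3\lambda+\lambda\Big)=O(\lambda).
\]
Thus w.h.p.\ Phases 2--4 are done by time $s_4$. At that time $F$ covers $U_0$ and has at most $\rho n$ loose ends. Its paths have at most $3(2L+2)\leq7L$ vertices. Only links have been deleted, so every block in $U_0$ is still a subpath of $F$.

We now insert $Z$ into $F$. Let $zy$ be an edge selected by the background rule, with $z\in Z$ and $y$ in the block $P$. Delete the at most two edges of $F$ that join $P$ to other vertices, and add $zy$. If $y$ is an interior vertex of $P$, then $P$ has five vertices, and at least two of them lie on the same side of $y$. In this case also delete the edge of $P$ at $y$ on that side. Now $V(P)\cup\{z\}$ is covered by at most two paths, each with at least two vertices. Do this for every served vertex $z$, and add the vertices of $Z'$ to $F$ as one-vertex paths.

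After this $F$ covers $U$ and has at most $\rho n+6|Z|\leq19\rho n$ loose ends. Its paths have at most $7L$ vertices. The unclaimed blocks in $U_0$ are intact, so \emph{the only one-vertex paths are the vertices of $Z'$}.

\medskip

In Phase 5 a search must be able to use edges into $X$. Using a vertex of $X$ rules out the vertices of $X$ near it, so we keep such an edge only as a fallback. An exit is \emph{provisional} if it ends in $X$, and \emph{regular} otherwise. A search is now \emph{safe} if it has an exit, and \emph{finished} if it has a regular exit.

A \emph{job} is the list of the one or two searches that start from the same vertex. A job is safe, or finished, if all its searches are. In each unfinished job exactly one search is \emph{running}. This is its first unsafe search if it has one, and its first unfinished search otherwise.

A vertex is \emph{blocked} if it is reserved, or lies on a path that is reserved or not tied, or belongs to $X$ and is within distance $2$ in $H$ of a reserved vertex of $X$. In particular, active vertices are blocked. Let $x$ be active in a running search $\sigma$, and let $y$ be unblocked. The edge $xy$ is \emph{useful} in the following three cases.
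\begin{itemize}
\item[(U1)] $y$ is a free vertex of $W$, or the middle vertex of a tied path with three vertices. Then $xy$ is a regular exit.
\item[(U2)] $y$ is any other vertex outside $X$, and $\sigma$ has fewer than $k$ active vertices. Then $xy$ is an extension.
\item[(U3)] $y\in X$ and $\sigma$ is not safe. Then $xy$ is a provisional exit.
\end{itemize}
In (U2), $y$ does lie on an unreserved tied path and has a neighbor in $U$ on it. In (U3), $y$ is free, since no vertex of $X$ enters $F$ before the last line of the algorithm. Divide the time from $s_4$ to $s$ into \emph{epochs} $j=0,1,\dots$ of length $10$; the last one may be shorter.

\begin{algorithm}[H]
\caption{Phase 5}
\begin{algorithmic}[1]
\State Start a search from every loose end.
\For{each epoch $j$}
\State If more than $n\lambda^{-4}6^{-j}$ jobs remain, return FAILURE.
\State In each round of the epoch, select a useful edge if one is presented.
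\State At the end of the epoch, reroute the searches of the finished jobs along their regular exits. Discard these jobs and cancel all their reservations.
\EndFor
\State If some job is not safe, return FAILURE. Otherwise reroute every remaining search along one of its exits.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phase5}
The probability that Phase 5 returns FAILURE is $o(1)$.
\end{lemma}

\begin{proof}
Consider an epoch $j$ that has passed the test in line 3. By Lemma \ref{lem:reroute} every path has at most $7L\cdot3^j$ vertices. A job reserves at most $2k$ paths and at most four free vertices, and every path that is not tied contains the starting vertex of a job. By (A1), each job therefore accounts for $O(\lambda^23^j)$ blocked vertices. So there are $O(n\lambda^{-2}2^{-j})$ blocked vertices in all. There are at most $kn^2\lambda^{-4}6^{-j}$ useful edges.

Let $\sigma$ be a running search with $i$ active vertices. Let $V'$ be a set of unblocked vertices such that all edges from these active vertices to $V'$ are useful. By \eqref{eq:only} and $K\leq\lambda^2$, one of these edges is selected in the next round with probability at least
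\begin{equation}\label{eq:rate}
ip\,\frac{|V'|-n^{0.1}}{n}\,\big(1-O(\lambda^{-1}2^{-j})\big).
\end{equation}
Set $\theta_j=(1-2^{-j-1}-n^{-0.9})p$. From \eqref{eq:rate} we get the following bounds for the next round.
\begin{itemize}
\item[(i)] If $i<k$, then $\sigma$ is extended or finished with probability at least $ip/2$. Here $V'$ is the set of unblocked vertices outside $X$.
\item[(ii)] If $i<k$ and $\sigma$ is not safe, then $\sigma$ is extended or becomes safe with probability at least $i\theta_j$. Here $V'$ is the set of all unblocked vertices.
\item[(iii)] If $i=k$, then $\sigma$ is finished with probability at least $2p$. Here $V'$ is the set given by \eqref{eq:W}.
\end{itemize}

Condition on the history up to time $s_4$, and fix a job. Give a round the label $(\sigma,i)$ if $\sigma$ is the running search of this job and has $i$ active vertices. Let the rate of this label be $i$ if $i<k$, and $2$ if $i=k$. The exponential variables $E_1,\dots,E_k$ that Lemma \ref{lem:clock} attaches to one search satisfy
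\[
\E e^{E_2+\dots+E_k}=2\prod_{i=2}^{k-1}\frac{i}{i-1}\leq2k.
\]
For $u\geq0$ we have $\Pr(E_1>u)=e^{-u}$, and a sum of two independent copies of $E_1$ exceeds $u$ with probability $(1+u)e^{-u}$. Condition on the other variables and note that $2kp=o(1)$. We see that the dominating sum in Lemma \ref{lem:clock} is at least $u$ with probability
\begin{equation}\label{eq:tail}
\begin{cases}
O(\lambda e^{-u})&\text{for a job with one search,}\\
O(\lambda^2(1+u)e^{-u})&\text{for a job with two searches.}
\end{cases}
\end{equation}
We apply Lemma \ref{lem:clock} to two tasks, each of which also ends if the process stops.

The first task is to finish the job, and every round has weight $p/2$. The lemma applies by (i) and (iii). By \eqref{eq:tail}, the probability that epoch $j$ is reached and the job still remains is $O(\lambda^2(1+j)e^{-5j})$. There are at most $19n\lambda^{-7}$ jobs. By Markov's inequality, the probability that line 3 ever returns FAILURE is at most
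\[
\sum_{j\geq0}O\big(\lambda^{-1}(1+j)6^je^{-5j}\big)=o(1).
\]

The second task is to make the job safe, and the rounds of epoch $j$ have weight $\theta_j$. The running search of an unsafe job is unsafe, so the lemma applies by (ii) and (iii). The total weight of all rounds between times $s_4$ and $s$ is at least $s-s_4-11$. Only the jobs of the vertices of $Z'$ have two searches. By \eqref{eq:tail} and \eqref{eq:Z}, the expected number of unsafe jobs in line 7 is at most
\begin{equation}\label{eq:unsafe}
O\big(n\lambda e^{-(s-s_4)}\big)+O\big(n\lambda^2s\,e^{-(s-s_1)+O(\sqrt K)}\big).
\end{equation}
The two terms of the maximum in \eqref{eq:s} give
\[
s-s_4\geq\log n+\tfrac12C_2\lambda,\qquad s-s_1\geq\log n+\log\log n+\tfrac12C_2(\sqrt K+\log\lambda).
\]
Also $s=O(\lambda^2\log n)$. So \eqref{eq:unsafe} is $o(1)$ when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}(a)]
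The edges selected in Phases 1 and 3 form a forest. Phase 2 selects at most $2500m$ edges, the background rule at most $3\rho n$, Phase 4 at most $5n/L$, and Phase 5 at most $19\rho n(k+1)$. The total is $n+O(n/\lambda)$.

Let $\mathcal E$ be the event that the algorithm does not return FAILURE. We have shown that $\Pr(\mathcal E)=1-o(1)$. On $\mathcal E$ the final graph $F$ consists of tied paths that cover $U$. Let $Y$ be the set of their endpoints, and let $M$ pair the two endpoints of each path. The vertices of $Y\cap X$ were all reserved at the same time, so their pairwise distances in $H$ are at least $3$. Thus $Y$ is scattered.

Condition on the history up to the choice of $H$, and let $Q$ be the set of edges inside $A$ that are available at that moment. W.h.p.\ $Q$ misses only $o(m^2)$ of the $2$-subsets of $A$. From then on no rule of the algorithm distinguishes between elements of $Q$. Applying a permutation of $Q$ to all edges presented and selected later therefore gives an equally likely run, with the same $F$, the same outcome of $\mathcal E$, and $R$ permuted. So, given $\mathcal E$ and $F$, the set $R$ is a uniformly random set of $2000m$ elements of $Q$.

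By Lemma \ref{lem:absorb}, w.h.p.\ $H\cup R\cup M$ has a cycle with vertex set $A$ that contains $M$. Replacing each edge of $M$ by its path in $F$ gives a Hamilton cycle made of selected edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pm}(a)]
As before, it suffices to assume $\sqrt K\leq\lambda=O(n^{1/20})$ and to use $n/2+O(n/\lambda)$ edges. Omit Phase 1 and the background rule. Let $Z=\emptyset$, let $A_0$ be any union of $m$ disjoint pairs, and set $s_4=K+C_1\lambda$ and $s=\log n+K+C_2\lambda$. Run Phase 2. In place of Phase 3, build a matching $F$ inside $U$ greedily until at most $4n/L$ vertices of $U$ are uncovered. When $j$ vertices are uncovered we may take $f_j=j^2/3$, so w.h.p.\ this takes time at most $K+O(\lambda)$.

Now run Phases 4 and 5 with $F$ a matching that has no edge inside $A$. Its edges are the tied paths. Each uncovered vertex of $U$ counts as a path that is not tied and has a single loose end. Every edge of $F$ inside $U$ counts as a link. The role of the middle vertices of tied three-vertex paths is taken by the vertices of $U$ that are matched to $W$, and rerouting along an exit at such a vertex deletes its old edge. Rerouting is now a switch along vertex-disjoint alternating paths. So $F$ remains a matching, the loose ends concerned become covered, and no vertex of $U$ becomes uncovered.

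Statement \eqref{eq:W} still holds. In Phase 4 all but $o(n)$ vertices $y$ give an extension. In Phase 5 every unblocked vertex outside $X$ again gives a regular exit or allows an extension, and the bounds on the numbers of blocked vertices and useful edges still hold. The analysis of both phases therefore applies as written. Every job has one search, so only the first term of \eqref{eq:unsafe} is present, and it is $o(1)$.

Thus w.h.p.\ the final matching $F$ covers exactly $U\cup Y$ for a scattered set $Y\subseteq A$. By the same symmetry argument and Lemma \ref{lem:absorb} with $M=\emptyset$, w.h.p.\ $H\cup R$ has a cycle with vertex set $A\setminus Y$. A maximum matching of this cycle extends $F$ to a matching of size $\lfloor n/2\rfloor$. The greedy matching has at most $n/2$ edges, and $O(n/\lambda)$ other edges are selected.
\end{proof}

\section{Lower bounds}\label{sec:low}

Fix an algorithm, and assume that $K,\lambda\leq n^{1/20}$ and $\lambda\to\infty$. If necessary we let it run past its last round without selecting anything.

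\begin{lemma}\label{lem:untouched}
Condition on the history up to some round. Fix $V_0\subseteq[n]$ and $0\leq T\leq2\log n$, and let $G$ be the graph of the edges presented in the next $T$ units of time.
\begin{itemize}
\item[(a)] If $|V_0|e^{-T}\to\infty$, then w.h.p.\ at least two vertices of $V_0$ are isolated in $G$.
\item[(b)] If $|V_0|Te^{-T}\to\infty$, then w.h.p.\ some vertex of $V_0$ has degree at most $1$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Generate the presented edges by drawing independent uniformly random edges. Reject a draw if it is unavailable or has already been presented in the current round. Each draw is rejected with conditional probability $O(n^{-0.95})$, so w.h.p.\ there are at most $\sqrt n$ rejections. In that case $G$ is contained in the uniform random graph formed by the first $nT/2+\sqrt n$ distinct draws. The latter can be coupled to lie w.h.p.\ inside the binomial random graph $G(n,q)$ with $q=(T+1)/n$.

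In $G(n,q)$ a vertex has degree $0$ with probability $(1+o(1))e^{-T-1}$, and degree at most $1$ with probability $(1+o(1))(T+2)e^{-T-1}$. For $d\in\{0,1\}$, two given vertices both have degree at most $d$ with probability at most
\[
\Pr(Bin(n-2,q)\leq d)^2=(1+o(1))\Pr(Bin(n-1,q)\leq d)^2.
\]
Both statements follow from Chebyshev's inequality.
\end{proof}

Given $d\in\{1,2\}$, call a selected edge \emph{wasteful} if one of its ends already had degree at least $d$ when it was selected.

\begin{lemma}\label{lem:deficient}
Let $d\in\{1,2\}$ and $10\sqrt K\leq\mu\leq n^{1/20}$. W.h.p., at time $dK+\mu/200$, at least $n/(10\mu)$ vertices have degree less than $d$, or more than $1.5n/\mu$ wasteful edges have been selected. If $\mu=10\sqrt K$, then w.h.p.\ the first alternative holds.
\end{lemma}

\begin{proof}
The time in question is the end of round $t_0=dn/2+n\mu/(400K)$. Let $\Delta_t=\sum_v\max\{0,d-\deg_{B_t}(v)\}$. We have $\Delta_0=dn$. A wasteful edge reduces $\Delta_t$ by at most $1$, and any other selected edge reduces it by $2$. The first alternative holds if $\Delta_{t_0}\geq n/(5\mu)$. So we may assume that there is a first round $t_1\leq t_0$ with $\Delta_{t_1}\leq2n/\mu$. Then $t_1\geq dn/2-n/\mu$. As $\mu^2\geq100K$,
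\[
t_0-t_1\leq\frac n\mu+\frac{n\mu}{400K}\leq\frac{n\mu}{80K}.
\]

At most $2n/\mu$ vertices have degree less than $d$ in $B_{t_1}$. Each of the at most $n\mu/80$ edges presented in rounds $t_1+1,\dots,t_0$ joins two of them with conditional probability at most $(4+o(1))/\mu^2$. By Chernoff's bound, w.h.p.\ at most $n/(10\mu)$ edges do so. Every other edge selected in these rounds is wasteful. If at most $1.5n/\mu$ wasteful edges are selected in these rounds, then
\[
\Delta_{t_0}\geq\frac{2n}{\mu}-2-\frac{0.2n}{\mu}-\frac{1.5n}{\mu}\geq\frac{n}{5\mu}.
\]
When $\mu=10\sqrt K$ this condition always holds, because then $t_0-t_1\leq1.25n/\mu$.
\end{proof}

The term $\log\lambda$ in Theorem \ref{thm:ham} has a different source. Anastos \cite{anastos} noted that, on a small budget, the edge that completes minimum degree $2$ may leave three vertices of degree $2$ with a common neighbor. We show that attempts to repair this only produce larger obstructions of the same kind, for a time of order $\log\lambda$.

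\begin{lemma}\label{lem:obstruction}
Suppose that the algorithm selects at most $n+n/\lambda$ edges, and let $u=0.1\log\lambda$. Condition on a history after which some vertex $v$ has degree at most $1$. Then w.h.p.\ the graph is still not Hamiltonian $u$ units of time later.
\end{lemma}

\begin{proof}
If more than $n/\lambda$ vertices have degree at most $1$, apply Lemma \ref{lem:untouched}(a). So suppose that there are at most $n/\lambda$ such vertices. The degree sum never exceeds $2n+2n/\lambda$, so from now on
\[
\sum_z\max\{0,\deg(z)-2\}\leq4n/\lambda.
\]
In the current graph, call a vertex \emph{special} if it is $v$ or its degree is not $2$. Call a vertex \emph{plain} if it is at distance at least $3$ from every special vertex. Charge each vertex that is not plain to a nearest special vertex $z$. At most $1+2\deg(z)$ vertices are charged to $z$, and this is at most $7(\deg(z)-2)$ when $\deg(z)\geq3$. Hence at all times at most $28n/\lambda+3n/\lambda+5\leq32n/\lambda$ vertices are not plain.

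We maintain disjoint sets $S$ and $\Gamma$, starting from $S=\{v\}$ and $\Gamma=\emptyset$, such that
\begin{itemize}
\item[(i)] $|S|=2|\Gamma|+1$, and every vertex of $S$ has at most one neighbor outside $\Gamma$;
\item[(ii)] every vertex of $\Gamma$ has degree at least $3$, and every vertex of $S\setminus\{v\}$ has a neighbor in $\Gamma$.
\end{itemize}
Property (i) rules out a Hamilton cycle, since such a cycle would have at least $|S|>2|\Gamma|$ edges between $S$ and $\Gamma$.

A selected edge that avoids $S$ preserves (i) and (ii). Suppose that an edge $yw$ with $y\in S$ is selected. If $w$ was not plain, we give up. Otherwise we add $w$ to $\Gamma$ and its two former neighbors to $S$. By (ii), every vertex of $S\cup\Gamma$ was within distance $1$ of a special vertex, so these three vertices are new. The two neighbors have degree $2$, so (i) and (ii) are preserved.

For any set $V'$, an edge between $S$ and $V'$ is presented in the next round with probability at most $2p|S||V'|/n$. So $\E|S|$ grows by a factor of at most $1+4p$ per round, and stays at most $e^{4u}=\lambda^{0.4}$. The probability that we give up within $u/p$ rounds is therefore at most
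\[
\frac up\cdot2p\cdot\lambda^{0.4}\cdot\frac{32}{\lambda}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ham}(b) and \ref{thm:pm}(b)]
Let $c=1/1200$. Let $d=2$ for Hamilton cycles and $d=1$ for matchings. A successful run reduces $\Delta_t$ from $dn$ to at most $1$ with at most $dn/2+n/\lambda$ edges. So it selects at most $2n/\lambda+1$ wasteful edges.

Let $\mu=\max\{10\sqrt K,\lambda/2\}$, and note that $\mu\geq(\sqrt K+\lambda)/3$. By Lemma \ref{lem:deficient}, w.h.p.\ either the run has too many wasteful edges to succeed, or at least $n/(10\mu)$ vertices have degree less than $d$ at time $dK+\mu/200$. In the second case apply Lemma \ref{lem:untouched}(a) to these vertices with $T=\max\{0,\log n-\mu/400\}$. It shows that w.h.p.\ two vertices still have degree less than $d$ at time
\begin{equation}\label{eq:first}
\log n+dK+\mu/400.
\end{equation}
As $\mu/400\geq c(\sqrt K+\lambda)$, this proves Theorem \ref{thm:pm}(b). It also proves Theorem \ref{thm:ham}(b) when the first term of the maximum in $t_{HAM}(c)$ is at least the second.

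Otherwise $K,\lambda=O(\log\log n)$, and $t_{HAM}(c)$ rounds take time
\[
s=\log n+\log\log n+K+c(\sqrt K+\log\lambda).
\]
Apply Lemma \ref{lem:deficient} with $d=1$ and $\mu=10\sqrt K$. W.h.p.\ the set $V_0$ of isolated vertices at time $K+\sqrt K/20$ has size at least $n/(100\sqrt K)$. Let $T=s-0.1\log\lambda-K-\sqrt K/20$. Then $T=(1+o(1))\log n$, and
\[
|V_0|Te^{-T}\geq\frac{1-o(1)}{100\sqrt K}\,e^{(0.05-c)\sqrt K}\lambda^{0.1-c}\to\infty.
\]
By Lemma \ref{lem:untouched}(b), w.h.p.\ some vertex has degree at most $1$ at time $s-0.1\log\lambda$. By Lemma \ref{lem:obstruction}, w.h.p.\ the graph is not Hamiltonian at time $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $\lambda=\min\{(\log\log n+\omega)/a,\,e^{\omega/a}\}$. For $a=2C$ we have $t\geq t_{HAM}(C)$, and for $a=c$ we have $t\leq t_{HAM}(c)$. Now apply Theorem \ref{thm:ham}.

(b) For the upper bound, run the algorithm of Section \ref{sec:alg} with $\lambda=\sqrt K$. Whenever it selects nothing, keep a uniformly random presented edge and otherwise ignore that edge. Every unavailable edge has still been presented before, and the symmetry used for $H_0$ and $R$ is preserved. So the analysis is unchanged.

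For the lower bound, note that Lemma \ref{lem:deficient} with $\mu=10\sqrt K$ needs no budget. As $K\to\infty$, the argument for \eqref{eq:first} shows that w.h.p.\ the minimum degree is less than $2$ at time $\log n+2K+\sqrt K/40$. If $K\leq\log\log n$, apply Lemma \ref{lem:untouched}(b) to the set $V_0$ above with $T=\log n+\log\log n-\sqrt K/40$. It shows that the same holds at time $\log n+\log\log n+K+\sqrt K/40$.
\end{proof}

\section{Concluding Remarks}

1. The two surplus terms in Corollary \ref{cor}(a) have different causes. The lower bound of order $n/(\log\log n+\omega)$ holds already for minimum degree $2$. The term $ne^{-\Theta(\omega)}$ comes from the obstruction of Lemma \ref{lem:obstruction}. The first term takes over from the second when $\omega$ is of order $\log\log\log n$.

2. We have not optimized the constants, nor the exponent $1/20$. It would be interesting to know whether, for $K=1$ and $t=(0.5+\e)n\log n$, the optimal budget is $n+(g(\e)+o(1))n/\log n$ for some function $g$. The same question can be asked about the coefficient of $n/\sqrt K$ in Corollary \ref{cor}(b).

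3. Our results concern budgets of the form $n+o(n)$. For $K=1$, such a budget does not suffice at the hitting time $\tau_2$ \cite{anastos}, while by Corollary \ref{cor}(a) it does after any delay that is superlinear in $n$. At $\tau_2$ itself a linear budget suffices \cite{FKM}, and we do not determine the best constant.

\end{document}
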